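\documentclass[reqno]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{(A\arabic{hyp})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

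\title[Optimal return times]{Optimal return times for random horseshoes and random Young towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For smooth random maps with positive Lyapunov exponents and Doeblin noise, we determine which tails a random Young tower can have, with no assumption on the critical set. For connected, aperiodic noise the tower can be chosen mixing. We also characterise the open sets that carry random horseshoes and find the order of their mean return time, with the exact constant in dimension one.
\end{abstract}
\maketitle

\section{Introduction}

Positive Lyapunov exponents say that infinitesimal balls eventually grow. Horseshoes and Young towers \cite{Young} turn this into a statement about sets of definite size, which return and cover one another. In a random system these returns must be found for almost every realisation of the noise, and the usefulness of either structure depends on how long one has to wait for them.

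For deterministic maps with a nondegenerate critical set, an absolutely continuous invariant measure with positive exponents comes from a tower \cite{ADL,Pinheiro}. The tail of the tower can be bounded by the times needed to achieve expansion and slow recurrence to the critical set \cite{Gouezel}. Random towers were introduced in \cite{BBM}. They were built for perturbations of transitive maps in \cite{AV,ADV}, and for predominantly expanding circle maps in \cite{CT}. Random horseshoes for such circle maps appear in \cite{LTT1}, and hyperbolic ones for the random standard map in \cite{Tenaglia}.

The closest work to ours is that of Lamb, Tenaglia and Turaev \cite{LTT}. They assume that the noise is diffusive in every direction, that the critical set is nondegenerate, and that $\log\|df^{-1}\|$ has negative mean. They prove that every open subset of the support of the stationary measure contains \emph{some} pair of balls forming a random horseshoe. For balls of radius $r$, their bound on the mean return time has order $r^{-1}\log(1/r)$. They also construct a random Young tower with annealed exponential tails. They expect it to be mixing, and leave this open.

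In this paper we bring both theorems to a sharp form, assuming positive Lyapunov exponents in place of the condition on $\log\|df^{-1}\|$.
\begin{itemize}
\item Near almost every point, \emph{every} finite family of disjoint balls is a horseshoe. Distant open sets carry horseshoes exactly when some image of a small reference set meets all of them (Theorem \ref{thm:horse}).
\item The best mean return time has order $\log(1/r)$. In dimension one it is asymptotic to $\lambda^{-1}\log(1/r)$, where $\lambda$ is the Lyapunov exponent (Theorem \ref{thm:freq}).
\item For $C^{1+\beta}$ maps with an arbitrary critical set and Doeblin noise, we give a necessary and sufficient condition for a tower with a prescribed tail. It covers exponential, stretched exponential and polynomial tails (Theorem \ref{thm:tower} and Corollary \ref{cor:tower}).
\item For connected, aperiodic noise the tower can be chosen mixing (Theorem \ref{thm:tower}). This applies to all aperiodic systems of \cite{LTT}.
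\end{itemize}
Tails are determined up to a linear change of time, so we do not identify the best exponent in an exponential tail. We do not treat negative Lyapunov exponents.

The proofs use a Markov extension in the spirit of Hofbauer and Keller \cite{Keller}, whose states are dyadic cubes. After each block of iterates, the image of a cube is cut into cubes again. As in the growth lemmas of \cite{Chernov,Eslami}, expansion outweighs the loss due to cutting. The logarithmic size of the current cube then behaves like the workload of a stable queue \cite{Loynes}. The tower is the first return to one cube. Horseshoes come from simultaneous returns of several points driven by the same noise; the two-point motion is used for a similar purpose in \cite{Tenaglia}.

Section \ref{sec:results} contains the hypotheses and the statements. Section \ref{sec:ld} proves large deviation estimates for close approaches to the critical set. The extension is built in Section \ref{sec:ext}, and its return times and mixing are studied in Section \ref{sec:ret}. Sections \ref{sec:horse} and \ref{sec:tower} treat horseshoes and towers, respectively.

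\section{Hypotheses and main results}\label{sec:results}

\subsection{Hypotheses}
Let $M$ be a closed connected Riemannian manifold of dimension $k$, with distance $d$ and volume $m$. We write $m_U$ for the normalised volume on $U$. Let $\nu$ be a probability measure on a Polish space $\cA$, and let $\theta$ be the shift on $(\Omega,\PP)=(\cA^{\mathbb N},\nu^{\otimes\mathbb N})$. Given a Borel map $g\colon M\times\cA\to M$, put
\[
f_a=g(\cdot,a),\qquad f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0},\qquad \Theta(x,\omega)=(f_{\omega_0}x,\theta\omega).
\]
Let $S_nu=\sum_{i<n}u\circ\Theta^i$ and $\cP u(x)=\int u(f_ax)\,d\nu(a)$.

Throughout, $\mu\ll m$ is an ergodic stationary probability measure. Thus $\PP_\mu=\mu\otimes\PP$ is invariant and ergodic for $\Theta$ \cite{Kifer}. To compare derivatives at different points, we embed $M$ isometrically in a Euclidean space and regard $df_a(x)$ as a matrix vanishing on the normal space. The letters $C,c$ denote positive constants that may change from line to line.

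\begin{hyp}\label{A1}
There are $\beta\in(0,1]$ and a Borel function $\phi\colon M\times\cA\to[1,\infty]$ in $L^1(\mu\otimes\nu)$ with the following property. If $\phi=\phi(x,a)$ is finite, then on $B(x,e^{-\phi})$ the map $f_a$ is $C^1$, $\|(df_a)^{\pm1}\|\le e^\phi$, and $df_a$, $\log\|(df_a)^{-1}\|$ and $\log|\det df_a|$ are $\beta$-H\"older with constant $e^\phi$.
\end{hyp}

\begin{hyp}\label{A2}
All Lyapunov exponents are positive: $\PP_\mu$-almost surely,
\[
\lambda:=-\limsup_{n\to\infty}\tfrac1n\log\|df^n_\omega(x)^{-1}\|>0 .
\]
\end{hyp}

Under \ref{A1}, Kingman's theorem shows that this is an almost surely constant limit. So is the top exponent $\lambda^+=\lim\frac1n\log\|df^n_\omega(x)\|$.

We call the system \emph{smooth} if the maps $f_a$ are uniformly bounded in $C^{1+\beta}$. The least singular value of $df_a$ is then at least $c|\det df_a|$, and we always take
\begin{equation}\label{eq:smooth}
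\phi(x,a)=C\bigl(C-\log|\det df_a(x)|\bigr)
\end{equation}
with $C$ large. Hypothesis \ref{A2} and Birkhoff's theorem force this function to be integrable. So for smooth systems \ref{A1} follows from \ref{A2}, whatever the critical set is.

The next assumption is Doeblin's condition. It is needed only for tail estimates.

\begin{hyp}\label{A3}
There are $n_0\ge1$ and $\eps>0$ such that, for $\mu$-almost every $x$, we have $\PP\{f^{n_0}_\omega x\in E\}\le1-\eps$ whenever $m(E)\le\eps$.
\end{hyp}

This allows noise with fewer than $k$ parameters, and noise that acts only with small probability. The last assumption is needed only for mixing and for horseshoes made of distant balls.

\begin{hyp}\label{A4}
The space $\cA=\supp\nu$ is connected and is not a point, $g$ is continuous, and each $f_a$ maps nonempty open sets to sets with nonempty interior. Moreover, $\mu$ is aperiodic, that is, ergodic for every $\cP^n$.
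\end{hyp}

A \emph{rate} is a nonincreasing function $G\colon[0,\infty)\to(0,1]$ such that $t^{-1}\log(1/G(t))$ and, for some $\eps>0$, $t^\eps G(t)$ are nonincreasing for large $t$. Examples are $(1+t)^{-q}$ with $q>0$ and $e^{-t^\gamma}$ with $0<\gamma\le1$. We write $u_n\preceq G(n)$ if $u_n\le CG(cn)$, and $u_n\preceq G(n)/n$ if $nu_n\preceq G(n)$. Every rate satisfies
\begin{equation}\label{eq:rate}
e^{-cn}\preceq G(n),\qquad \sum_{i\ge0}G(2^it)\le CG(t)\quad\text{for large }t .
\end{equation}
The tails of return times will be governed by the condition
\begin{equation}\label{TG}
\PP_\mu\{S_n\phi>C_*n\}\preceq G(n)\quad\text{for some constant }C_* .\tag{$T_G$}
\end{equation}

\begin{remark}\label{rem:LTT}
If $\int\log\|(df_a)^{-1}\|\,d\mu\,d\nu<0$, our proofs use the H\"older continuity of $df_a$ itself only in Theorem \ref{thm:freq}. Without that requirement, \ref{A1} follows from Hypotheses (H1)--(H4) of \cite{LTT}, with $\phi=C(1+\log^+(1/d(x,\mathcal C_a)))$, where $\mathcal C_a$ is the critical set. So do \ref{A2}, \ref{A3}, and all of \ref{A4} except aperiodicity. The latter holds if $\supp\mu=M$, and in general for an iterate on each cyclic component \cite[Section 3]{LTT}.

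In that setting the transition densities are bounded, and $e^{s\phi}$ is $m\otimes\nu$-integrable over $\supp\mu\times\cA$ for some $s>0$. Hence $\EE[e^{s\phi\circ\Theta^{i+1}}\mid x,\omega_0,\dots,\omega_{i-1}]\le C$. Separating even and odd times and using the Cauchy--Schwarz inequality, we get $\int e^{sS_n\phi/2}d\PP_\mu\le C^n$. This gives \eqref{TG} with $G(t)=e^{-t}$. Theorems \ref{thm:horse} and \ref{thm:tower} therefore contain both theorems of \cite{LTT}.
\end{remark}

\subsection{Random horseshoes}
The balls in a horseshoe are taken closed. A random time $\mathsf n$ is a \emph{stopping time} if $\{\mathsf n=n\}$ depends only on $\omega_0,\dots,\omega_{n-1}$.

\begin{definition}
Disjoint balls $B_1,\dots,B_p$, $p\ge2$, form a \emph{random horseshoe} if there is an integrable stopping time $\mathsf n\ge1$ with the following property. Almost surely, for all $l,l'$, the map $f_\omega^{\mathsf n(\omega)}$ has an inverse branch $h\colon B_{l'}\to B_l$ with $\|dh\|\le1/2$. We call $\mathsf n$ a \emph{horseshoe time}.
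\end{definition}

The successive times $n_{i+1}=n_i+\mathsf n\circ\theta^{n_i}$, started from $0$, have independent increments and satisfy $n_i/i\to\EE\mathsf n$. For $p=2$ we thus obtain a horseshoe in the sense of \cite{LTT}.

When $g$ is continuous, the martingale convergence theorem shows that the weak limit
\[
\mu^{(p)}=\lim_{n\to\infty}\EE\bigl[((f^n_\omega)_*\mu)^{\otimes p}\bigr]
\]
exists. It is stationary for the motion of $p$ points driven by the same noise.

\begin{theorem}\label{thm:horse}
Assume \ref{A1} and \ref{A2}. Then $\mu$-almost every point has an open neighbourhood $\Delta\subset\supp\mu$ with the following properties.
\begin{enumerate}
\item[(i)] Every finite family of disjoint balls in $\Delta$ is a random horseshoe.
\item[(ii)] If \ref{A4} holds, then for open sets $U_1,\dots,U_p\subset M$ the following are equivalent:
\begin{enumerate}
\item[(a)] for some $n$ and some $\omega$, the set $f^n_\omega(\Delta)$ meets every $U_l$;
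\item[(b)] $\mu^{(p)}(U_1\times\dots\times U_p)>0$;
\item[(c)] there are disjoint nonempty open sets $V_l\subset U_l\cap\supp\mu$ such that every choice of balls $B_l\subset V_l$ is a random horseshoe.
\end{enumerate}
\end{enumerate}
If \ref{A3} and \eqref{TG} hold, then the horseshoes constructed in {\rm(i)} and {\rm(ii)} have horseshoe times with $\PP\{\mathsf n>n\}\preceq G(n)/n$.
\end{theorem}

\begin{theorem}\label{thm:freq}
Assume \ref{A1} and \ref{A2}, and let $p\ge2$. For Lebesgue almost every $(x^1,\dots,x^p)\in\Delta^p$, and under \ref{A4} for $\mu^{(p)}$-almost every $(x^1,\dots,x^p)$, the balls of radius $r$ about these points form a random horseshoe for all small $r$. The infimum $\mathsf N(r)$ of the means of their horseshoe times satisfies
\[
\frac1{\lambda^+}\le\liminf_{r\to0}\frac{\mathsf N(r)}{\log(1/r)}\le\limsup_{r\to0}\frac{\mathsf N(r)}{\log(1/r)}\le\frac1\lambda .
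\]
In particular, $\mathsf N(r)\sim\lambda^{-1}\log(1/r)$ when $k=1$.
\end{theorem}

\subsection{Random Young towers}
We use the definition of \cite{LTT}. The base $\Delta$ is an open set with $\mu(\Delta)>0$, any two points of which are joined in $\Delta$ by a path of uniformly bounded length.

\begin{definition}
A \emph{random Young tower} over $\Delta$ is given by a measurable function $R\colon\Delta\times\Omega\to\{1,2,\dots\}$ and, for almost every $\omega$, a countable partition mod $0$ of $\Delta$. On each element of the partition, $R(\cdot,\omega)$ is constant, and $f^R_\omega$ is a diffeomorphism onto $\Delta$ whose inverse $h$ satisfies
\[
\|dh\|\le\kappa^{-1},\qquad \bigl|\log|\det dh(y)|-\log|\det dh(z)|\bigr|\le Cd(y,z)^\beta .
\]
Here $\kappa>1$ and $C$ are nonrandom. The tower is \emph{adapted} if each $R(x,\cdot)$ is a stopping time. Its \emph{tail} is the sequence $m_\Delta\otimes\PP\{R>n\}$.
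\end{definition}

To define mixing, extend the noise to negative times. The fibre of the tower over $\omega$ is $\{(x,l):x\in\Delta,\ 0\le l<R(x,\theta^{-l}\omega)\}$. The tower map sends $(x,l)$ to $(x,l+1)$ if $l+1<R(x,\theta^{-l}\omega)$, and to $(f^{l+1}_{\theta^{-l}\omega}x,0)$ otherwise. We say that two probability measures \emph{merge} if the total variation distance between their forward images tends to zero. The tower is \emph{mixing} if, for almost every $\omega$, any two absolutely continuous probability measures on the fibre over $\omega$ merge.

\begin{theorem}\label{thm:tower}
Assume \ref{A3}, and let $G$ be a rate.
\begin{enumerate}
\item[(i)] Under \ref{A1}, \ref{A2} and \eqref{TG}, $\mu$-almost every point lies in the base of an adapted random Young tower with tail $\preceq G(n)/n$. If \ref{A4} also holds, there is a mixing adapted tower with such a tail.
\item[(ii)] A smooth system carries a random Young tower with tail $\preceq G(n)/n$ if and only if all its Lyapunov exponents are positive and, for some $C$,
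\[
\PP_\mu\bigl\{|\det df^n_\omega(x)|<e^{-Cn}\bigr\}\preceq G(n).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tower}
Consider a smooth system satisfying \ref{A2} and \ref{A3}.
\begin{enumerate}
\item[(i)] It carries a tower with exponential tail if and only if $\int|\det df^n_\omega|^{-s}\,d\PP_\mu\le C^n$ for some $s,C>0$ and all $n$.
\item[(ii)] For $q>1$, it carries a tower with tail $O(n^{-q})$ if and only if
\[
\mu\otimes\nu\{|\det df_a(x)|<e^{-t}\}=O(t^{-q}).
\]
\end{enumerate}
\end{corollary}

\begin{example}
Let $q>1$, and let $u\colon\mathbb R/\mathbb Z\to[-1,1]$ be $C^\infty$ with finitely many critical points. Suppose that $|u'(x)|=\exp(-|x-z|^{-1/q})$ near each critical point $z$. Put $f_a(x)=u(Kx)/10+a$, with $a$ uniformly distributed on the circle. Then $\mu=m$, and $\lambda=\log(K/10)+\int\log|u'|$ is positive for large integers $K$. There is a mixing tower with tail $O(n^{-q})$, and no tower has a tail of smaller polynomial order.

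The image of $f_a$ has length at most $1/5$. So distant balls do not form a horseshoe, and Theorem \ref{thm:horse}(i) fails with $\supp\mu$ in place of $\Delta$. For the same reason, for each $n$, with positive probability no point of the base of a tower returns by time $n$. The pathwise aperiodicity condition used to obtain mixing in \cite{BBM,CT} therefore fails for every tower.
\end{example}

\section{Large deviation estimates}\label{sec:ld}

In this section we assume \ref{A1} and \ref{A3}. We show that the crude bound \eqref{TG} implies that large values of $\phi$ contribute little to its Birkhoff sums. We begin with a standard form of Doeblin's condition.

\begin{lemma}\label{lem:DF}
Let $\mathcal Q$ be a Markov operator with a stationary probability measure $\eta\ll\zeta$, where $\zeta$ is finite. Suppose that, for some $j\geq 1$ and $\varrho<1$, every bounded $u\ge0$ satisfies $\mathcal Q^ju\le\varrho\sup u+C\zeta(u)$ $\eta$-almost everywhere. Then, for such $u$ and all $n$,
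\begin{equation}\label{eq:DF}
\mathcal Q^nu\le C\bigl(e^{-cn}\sup u+\eta(u)\bigr)\qquad\eta\text{-almost everywhere.}
\end{equation}
In particular, \eqref{eq:DF} holds for $(\cP,\mu)$.
\end{lemma}

\begin{proof}
Changing $u$ on an $\eta$-null set changes $\mathcal Q^ju$ only on an $\eta$-null set. So we may assume that $u$ vanishes where $\rho=d\eta/d\zeta$ does, and that $\sup u$ equals the norm $\|u\|_\infty$ in $L^\infty(\eta)$. Then $\zeta(u)\le\zeta\{0<\rho<\delta\}\|u\|_\infty+\eta(u)/\delta$. For small $\delta$ we get $\|\mathcal Q^ju\|_\infty\le\varrho'\|u\|_\infty+C\eta(u)$ with $\varrho'<1$, and \eqref{eq:DF} follows by iteration. For the last claim, take $\zeta=m$ and apply \ref{A3} to $E=\{u>m(u)/\eps\}$.
\end{proof}

The next proof combines a covering argument with the truncation used for independent sums in \cite{Nagaev}.

\begin{proposition}\label{prop:LD}
Assume \eqref{TG}. For every $\eps>0$ there is $K$ such that
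\[
\PP_\mu\{S_n(\phi-K)^+>\eps n\}\preceq G(n).
\]
\end{proposition}

\begin{proof}
Consider the dyadic time intervals $I=[jl,(j+1)l)$, where $j\ge0$ and $l=|I|$ is a power of two. Call $I$ \emph{heavy} if $\sum_{i\in I}\phi\circ\Theta^i>C_*|I|$. Call a family of intervals \emph{separated} if their concentric triples are disjoint.

In a separated family, a gap of length at least $|I|$ lies between $I$ and all earlier intervals. We use stationarity for the first interval, and the Markov property with \eqref{eq:DF} for the others. After replacing $G$ by a rate $G(c\,\cdot)$, we obtain, for every finite separated family $\mathcal I$,
\begin{equation}\label{eq:prod}
\PP_\mu\{\text{all }I\in\mathcal I\text{ are heavy}\}\le\prod_{I\in\mathcal I}CG(|I|).
\end{equation}

Let $\delta=\min\{1,\eps/(54C_*)\}$. Let $l_0$ be a large power of two, put $K=C_*l_0$, and let $n$ be large. By \eqref{eq:rate}, the probability that a heavy interval longer than $\delta n$ meets $[0,n)$ is at most $CG(\delta n)$. Suppose that there is no such interval.

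Each $i<n$ with $\phi\circ\Theta^i>K$ lies in a heavy interval of length $l_0$, hence in a maximal heavy interval. The sum of $\phi$ over a maximal heavy interval $I$ is at most $2C_*|I|$, since its parent is not heavy. Let $X$ be the largest total length of a separated family of heavy intervals that meet $[0,n)$ and have lengths in $[l_0,\delta n]$. Vitali's covering lemma, applied to the triples of the maximal intervals, gives
\[
S_n(\phi-K)^+\le18C_*X .
\]

Put $s=\log(1/G(\delta n))/(2\delta n)$, so that $e^{sl}\le G(l)^{-1/2}$ for $l_0\le l\le\delta n$. Expand $e^{sX}=\prod_I\bigl(1+(e^{s|I|}-1)\bigr)$ as a sum over the subfamilies of a maximising family. These are all separated. So \eqref{eq:prod} gives, with $l$ running over powers of two,
\[
\int e^{sX}d\PP_\mu\le\exp\Bigl(\sum_{l_0\le l\le\delta n}\frac{2n}{l}\,CG(l)(e^{sl}-1)\Bigr)\le\exp\Bigl(2Cns\sum_{l\ge l_0}G(l)^{1/2}\Bigr).
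\]
For large $l_0$ this is at most $e^{s\delta n}$. Hence $\PP_\mu\{X>3\delta n\}\le e^{-2s\delta n}=G(\delta n)$, which proves the claim.
\end{proof}

For polynomial rates, \eqref{TG} can be checked on a single iterate.

\begin{lemma}\label{lem:poly}
If $q>1$ and $\mu\otimes\nu\{\phi>t\}=O(t^{-q})$, then \eqref{TG} holds with $G(t)=(1+t)^{1-q}$.
\end{lemma}

\begin{proof}
Let $t\ge1$, and let $N_t$ count the visits to $\{\phi>t\}$ before time $n$. By \eqref{eq:DF}, there is an integer $b$, independent of $t$, such that from almost every starting point the expected number of visits in $\lceil t^q\rceil$ steps is at most $b/2$.

Divide the time after the first visit into stages, each of which ends with its $b$-th visit. Given the past, a stage lasts longer than $t^q$ with probability at least $1/2$. At most $nt^{-q}$ such long stages fit before time $n$. Given the first visit, the probability of completing $i$ stages by time $n$ is therefore at most $2^{nt^{-q}}(3/4)^i$. Since $\PP_\mu\{N_t\ge1\}\le Cnt^{-q}$, we obtain
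\[
\PP_\mu\{N_t>C(nt^{-q}+y)\}\le Cnt^{-q}e^{-y}\qquad(y\ge1).
\]
Apply this to all powers of two $t\le n$, with $y=y_t=1+(q+1)\log(n/t)$. Outside an event of probability $O(n^{1-q})$, all these bounds on $N_t$ hold and $N_n=0$. In that case
\[
S_n\phi\le n+\sum_t tN_t\le n+C\sum_t(nt^{1-q}+ty_t)\le C_*n.\qedhere
\]
\end{proof}

\section{Existence of a Markov extension}\label{sec:ext}

In Sections \ref{sec:ext}--\ref{sec:horse} we assume \ref{A1} and \ref{A2}. We first group the iterates into strongly expanding blocks. We then define the extension and lift the stationary measure to it.

\subsection{Cubes and blocks}
Triangulate $M$ smoothly, and cut each simplex into $k+1$ pieces according to the largest barycentric coordinate. Each piece is the image of a smooth embedding of $[0,1]^k$. A \emph{cube} $Q$ is the image, under one of these embeddings, of an open dyadic cube of side $\ell(Q)\le1$. Its \emph{level} is $L(Q)=-\log\ell(Q)$.

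Two cubes are nested or disjoint. The cubes of a given level are finite in number and cover $M$ mod $0$. There is $C_0\ge1$ such that any $y,z\in Q$ are joined in $Q$ by a path of length at most $C_0d(y,z)$, and
\begin{equation}\label{eq:cube}
\diam Q\le C_0\ell(Q),\qquad m_Q\{x:d(x,M\setminus Q)\le t\ell(Q)\}\le C_0t .
\end{equation}
We give $Q$ the metric $d_Q=d/(C_0\ell(Q))$, which is bounded by $1$.

Let $\alpha_n(x,\omega)=\log\|df^n_\omega(x)^{-1}\|$. In the situation of Remark \ref{rem:LTT}, let $\alpha_n=S_n\log\|df^{-1}\|$ instead. In both cases $\|(df_\omega^n)^{-1}\|\le e^{\alpha_n}$, $|\alpha_n|\le S_n\phi$ and $\alpha_n\circ\Theta\le\alpha_{n+1}+\phi$. Moreover, $\alpha_n/n$ tends almost surely to a negative constant, which we call $-4\chi$.

\begin{lemma}\label{lem:local}
There is $C_1=C_1(M,\beta)\ge1$ with the following property. Let $n\geq 1$, $\Sigma=S_n\phi(x,\omega)<\infty$ and $r=C_0e^{-C_1\Sigma}$. On the closed ball of radius $r$ about $x$, the map $f^n_\omega$ is a diffeomorphism onto its image, and $\|(df^i_\omega)^{\pm1}\|\le e^\Sigma$ for $i\le n$. On this ball $\alpha_n$ and $\log|\det df^n_\omega|$ are $\beta$-H\"older with constant $r^{-\beta}$. So is $\log\|df^n_\omega\|$ when \ref{A1} holds in full.
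\end{lemma}

\begin{proof}
By induction, $f^i_\omega$ maps $B(x,e^{-\Sigma})$ into the ball on which \ref{A1} controls $f_{\omega_i}$, for each $i<n$. This gives the derivative bounds. On the concentric ball of one third of the radius, each $f^i_\omega$ is $e^\Sigma$-Lipschitz. Summing over $n\le\Sigma$ terms, we find there the H\"older constant $e^{3\Sigma}$ for $\log|\det df^n_\omega|$, for $S_n\log\|df^{-1}\|$ and, when $df_a$ is H\"older, for $df^n_\omega$. The $k$ singular values of $df^n_\omega$ are at least $e^{-\Sigma}$, so in the last case their logarithms have constant $e^{4\Sigma}$.

Let $r'$ be the smaller of $e^{-2\Sigma}$ and the injectivity radius of $M$. Lifting geodesic rays from $f^n_\omega x$ gives an inverse branch $h$ on the ball of radius $r'$. By connectedness, $h\circ f^n_\omega$ is the identity on $B(x,r'e^{-\Sigma})$. Since $\Sigma\ge1$, any large $C_1$ works.
\end{proof}

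Fix $N\ge1$ and a Borel set $\cA_0\subset\cA$. Put
\[
\tau(\omega)=N+\one_{\cA_0}(\omega_0),\qquad t_0=0,\qquad t_{j+1}=t_j+\tau(\theta^{t_j}\omega).
\]
A nonempty $\cA_0$ is needed only to make the tower mixing. The \emph{blocks} $(\omega_t)_{t_j\le t<t_{j+1}}$ are independent and identically distributed. Hence $x_j=f^{t_j}_\omega x$ is a Markov chain, whose operator we call $\cP'$. Define
\[
F_\omega=f^{\tau(\omega)}_\omega,\qquad A=\alpha_\tau,\qquad\Phi=C_1S_\tau\phi .
\]
Let $A_j$ and $\Phi_j$ be the values of $A$ and $\Phi$ at $\Theta^{t_j}(x,\omega)$. Note that $|A_j|\le\Phi_j$.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(i)] The operator $\cP'$ has stationary probability measures $\mu'\ll\mu$. Each satisfies $\mu'\le(N+1)\mu$ and has finitely many ergodic components.
\item[(ii)] Given $\Gamma>0$, if $N$ is large then $\int A\,d\mu'd\PP<-2\Gamma$ for every such $\mu'$.
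\item[(iii)] Under \ref{A3}, inequality \eqref{eq:DF} holds for $(\cP',\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points $x_0,\dots,x_{J-1}$ are among the first $J(N+1)$ points of the orbit. So the Ces\`aro means of the measures $\mu(\cP')^j$ are bounded by $(N+1)\mu$, and any weak limit point of their densities in $L^2(\mu)$ is stationary. The same observation and Birkhoff's theorem give $\mu'\le(N+1)\mu$ for every stationary $\mu'\ll\mu$. Apply this to the normalised restrictions of $\mu'$ to invariant sets. It shows that an invariant set of positive $\mu'$-measure has $\mu$-measure at least $1/(N+1)$, so there are finitely many components.

(ii) The function $v=\sup_{n\ge0}(\alpha_n+3\chi n)$ is almost surely finite, and $v\circ\Theta-v\le\phi$. By Birkhoff's theorem $v\circ\Theta^n/n$ converges, and by recurrence the limit is $0$. Therefore
\[
b_N=\frac1N\max_{0\le i<N}\ \max_{n\in\{N,N+1\}}\bigl(\alpha_n\circ\Theta^i+2\chi N\bigr)^+
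\]
almost surely vanishes for large $N$. It is bounded by $2\chi+S_{2N}\phi/N$, which converges in $L^1$. Thus $\int b_N\,d\PP_\mu\to0$. For $j\ge1$ we have
\[
A_j+2\chi N\le\sum_{t_j-N<t\le t_j}b_N\circ\Theta^t,
\]
and these ranges of $t$ are disjoint. Averaging over $j$ gives $\int A\,d\mu'd\PP\le-2\chi N+(N+1)\int b_N\,d\PP_\mu$, which tends to $-\infty$.

(iii) For $u\ge0$ we have $(\cP')^ju\le\sum_{n=jN}^{j(N+1)}\cP^nu\le C(j+1)(e^{-cj}\sup u+\mu(u))$. Take $j$ large and apply Lemma \ref{lem:DF} with $\zeta=\mu$.
\end{proof}

\subsection{The extension and its main properties}
Call a cube $P$ \emph{regular} for $\omega$ if it is contained in a cube $P'$ with $m\{x\in P':\Phi(x,\omega)\le L(P')\}>0$. By Lemma \ref{lem:local}, $F_\omega$ is then a diffeomorphism on $P$, and both $A$ and $\log|\det dF_\omega|$ are $\beta$-H\"older with constant $1$ for $d_P$.

Let $\eps_0=4^{-1/\beta}/C_0$ and $\bar A=\sup_PA(\cdot,\omega)$. The \emph{children} of a regular cube $P$ are the maximal cubes $Q'$ satisfying
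\begin{equation}\label{eq:child}
Q'\subset F_\omega(P),\qquad\ell(Q')\le\eps_0e^{-\bar A}\ell(P).
\end{equation}
They partition $F_\omega(P)$ mod $0$.

The extension acts on $\hat M=\{(x,Q):x\in Q\}$. We call $Q$ the \emph{label} of $(x,Q)$. Let $P$ be the largest regular cube with $x\in P\subset Q$, and let $Q'$ be the child of $P$ containing $F_\omega x$. We set
\[
\hat F_\omega(x,Q)=(F_\omega x,Q').
\]
If $P$ or $Q'$ does not exist, the orbit is stopped. These choices are measurable and depend only on $x$, $Q$ and the first block. For regularity this follows from Fubini's theorem. For \eqref{eq:child}, exhaust $P$ and $Q'$ by compact sets and test the conditions on countable dense subsets. We write $(x_j,Q_j)$ for the orbit, $P_j$ for the intermediate cubes, and $L_j=L(Q_j)$.

The map $h=(F_\omega|_P)^{-1}\colon Q'\to P\subset Q$ is called a \emph{branch}. By \eqref{eq:child},
\[
\|dh\|\le\eps_0\,\ell(P)/\ell(Q'),\qquad d_P(hy,hz)^\beta\le\tfrac14d_{Q'}(y,z)^\beta .
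\]
A \emph{$j$-cylinder from $Q$ to $Q'$} is the image of a composition $h\colon Q'\to Q$ of branches for the first $j$ blocks. It satisfies
\begin{equation}\label{eq:cyl}
\|dh\|\le4^{-j}\ell(Q)/\ell(Q'),\qquad\diam h(Q')\le C_04^{-j}.
\end{equation}

We also let $\hat F_\omega$ act on $\hat M^p$, with the same noise in each coordinate. Labels are then tuples $\bQ=(Q^1,\dots,Q^p)$, which we identify with products of cubes. Let $\mathcal K_b(\bQ)$ be the closed convex cone of functions $u\ge0$ on $\bQ$ with
\[
u(\mathbf y)\le u(\mathbf z)\exp\Bigl(b\sum_ld_{Q^l}(y^l,z^l)^\beta\Bigr).
\]
A measure on $\hat M^p$ is \emph{standard} if it has a density in $\mathcal K_1(\bQ)$ on each $\bQ$. A product of branches transports a density $u$ to $(u\circ h)|\det dh|$. Since $d_Q\le d_P$ and $(1+1)/4=1/2$,
\begin{equation}\label{eq:cone}
\text{every product of branches carries }\mathcal K_1\text{ into }\mathcal K_{1/2}.
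\end{equation}
In particular, images of standard measures are standard.

Let $\cF_j$ be generated by the initial label, the first $j$ blocks and the first $j$ branches. If the initial law is standard, then \eqref{eq:cone} gives the following \emph{weak Markov property}. Given $\cF_j$, the current point is independent of the later blocks, and its law is within a factor $e^p$ of normalised volume on the current label.

\begin{lemma}\label{lem:level}
There are $\Gamma=\Gamma(M,\beta)\ge1$ and $\cF_{j+1}$-measurable variables $\xi_j\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] For every standard initial law on $\hat M$ and all $j,n,t\ge0$, the conditional probability of $\sum_{i=j}^{j+n-1}\xi_i>\Gamma n+t$ given $\cF_j$ is at most $e^{-(n+t)/2}$.
\item[(ii)] Let $\mu'$ be as in Lemma \ref{lem:block}. For $\mu'\otimes\PP$-almost every $(x,\omega)$ and every cube $Q_0\ni x$, the orbit is never stopped, and
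\begin{gather}
L_{j+1}\le\max\{0,\,L(P_j)+A_j+\xi_j-1\},\label{eq:rec0}\\
L_{j+1}\le\max\{L_j,\Phi_j\}+A_j+\xi_j.\label{eq:rec}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
To a branch $h\colon Q'\to P$ assign the number
\[
\xi=2+\log\frac{2C_0\ell(P)}{\eps_0\sup_{y\in h(Q')}d(y,M\setminus P)}\ge2 .
\]
Let $\xi_j$ be this number for the branch used at step $j$, and let $\xi_j=0$ if the orbit is stopped. By \eqref{eq:cube}, the proportion of each $P$ on which $\xi>t$ is at most $Ce^{-t}$, with $C=C(M,\beta)$. The weak Markov property gives $\EE[e^{\xi_j/2}\mid\cF_j]\le e^{(\Gamma-1)/2}$ for a suitable $\Gamma$. Markov's inequality now gives (i).

Suppose $L(Q')>0$. Then the dyadic parent of $Q'$ violates one of the conditions \eqref{eq:child}. By lifting paths, $d(F_\omega y,M\setminus F_\omega P)\ge e^{-\bar A}d(y,M\setminus P)$ for $y\in P$. Whichever condition is violated, it follows that
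\[
\ell(Q')\ge\frac{\eps_0}{2C_0}e^{-\bar A}d(y,M\setminus P)\qquad\text{for all }y\in h(Q').
\]
Since $\bar A\le A(x,\omega)+1$, this is \eqref{eq:rec0}.

There are countably many cubes. So, for almost every $x$ with $\Phi(x,\omega)<\infty$, every cube of level at least $\Phi(x,\omega)$ that contains $x$ is regular. For almost every such $x$ and all $Q\ni x$, the step is thus defined and $L(P)\le\max\{L(Q),\Phi+1\}$. This applies at every step, because $x_j$ has law $\mu'\ll m$ and is independent of the next block. The right side of \eqref{eq:rec} is nonnegative, so \eqref{eq:rec} follows from \eqref{eq:rec0}.
\end{proof}

The constant $\Gamma$ does not depend on $N$. From now on we fix $N$ as in Lemma \ref{lem:block}(ii), together with an ergodic stationary measure $\mu'\ll\mu$ for $\cP'$.

\subsection{Stationary measures on the extension}
We first show that the initial label is eventually forgotten.

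\begin{lemma}\label{lem:coal}
For $\mu'\otimes\PP$-almost every $(x,\omega)$ and any two cubes $Q_0,\tilde Q_0$ containing $x$, we have $Q_j=\tilde Q_j$ for all large $j$.
\end{lemma}

\begin{proof}
Labels that agree once agree forever, so suppose that they never agree. Then $\Lambda_j=\max\{L_j,\tilde L_j\}>0$ and $P_j\ne\tilde P_j$ for all $j$. If $P^*$ is the largest regular cube containing $x_j$, then $L(P_j)=\max\{L_j,L(P^*)\}$, and likewise for $\tilde P_j$. These two levels differ, so the larger one equals $\Lambda_j$. By \eqref{eq:rec0},
\[
\Lambda_{j+1}\le\Lambda_j+A_j+\xi_j+\tilde\xi_j .
\]
By Lemma \ref{lem:level}(i) and the Borel--Cantelli lemma, the averages of $\xi_j$ and of $\tilde\xi_j$ have upper limit at most $\Gamma$. The averages of $A_j$ tend to a number below $-2\Gamma$. Hence $\Lambda_j\to-\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lift}
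There is a standard stationary probability measure $\hat\mu$ on $\hat M$ that projects to $\mu'$.
\end{proposition}

\begin{proof}
Lift $\mu'$ to the cubes of level $0$, and let $\zeta_j$ be the law of $(x_j,Q_j)$. By \eqref{eq:rec},
\[
L_j\le\max_{i<j}\Bigl(\Phi_i+\sum_{t=i}^{j-1}(A_t+\Gamma)\Bigr)+\max_{i<j}\sum_{t=i}^{j-1}(\xi_t-\Gamma).
\]
Extend the stationary sequence $(\Phi_i,A_i)$ to negative indices. The first maximum is stochastically bounded by $\sup_{i<0}(\Phi_i+\sum_{t=i}^{-1}(A_t+\Gamma))$, which is finite by the ergodic theorem. The second is tight under $m_M\otimes\PP$ by Lemma \ref{lem:level}(i), hence also under $\mu'\otimes\PP$. So the variables $L_j$ are tight.

Both $\zeta_i$ and $\zeta_0$ project to $\mu'$, so they can be coupled over the same point $x$. Only finitely many cubes of bounded level contain $x$. Tightness and Lemma \ref{lem:coal} therefore give $\sup_i\|\zeta_{i+j}-\zeta_j\|\to0$ as $j\to\infty$. Thus $\zeta_j$ converges in total variation to a stationary measure $\hat\mu$. By Lemma \ref{lem:coal} again, the iterates of every lift of $\mu'$ converge to $\hat\mu$.

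By Lebesgue's differentiation theorem, the lift of $\mu'$ to the cubes of a large level is arbitrarily close to a measure with constant density on each cube. The iterates of such a measure are standard. Hence $\hat\mu$ is a limit of standard measures, and so it is standard.
\end{proof}

Let $\hat\mu_{j,\omega}$ be the image of $\hat\mu$ under the first $j$ blocks. The measures $\EE[\hat\mu_{j,\omega}^{\otimes p}]$ are standard, and all their marginals equal $\hat\mu$. By the Arzel\`a--Ascoli theorem, such measures form a compact set in total variation. Choose a subsequence along which their Ces\`aro means converge for every $p$. The limits $\hat\mu^{(p)}$ are standard and stationary, with marginals $\hat\mu$.

We call a tuple $\bQ$ \emph{recurrent} if $\hat\mu^{(p)}(\bQ)>0$. We shall use three facts.
\begin{itemize}
\item On a recurrent tuple, $\hat\mu^{(p)}$ is bounded above and below by multiples of the normalised volume $m_{\bQ}$. In particular, $m_Q\le C\mu$ for a recurrent cube $Q$.
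\item By Jensen's inequality, a tuple remains recurrent if each entry is repeated the same number of times, in any order.
\item If $\cA_0=\emptyset$, then $\mu$ is stationary for $\cP'$. The recurrent cubes of its ergodic components $\mu'$ cover $\mu$-almost all of $M$.
\end{itemize}

\section{Return times and loss of memory}\label{sec:ret}

This section proves the two properties of the extension on which the main theorems rest.

\subsection{Tails of simultaneous returns}
Let $T=T_{\bQ}$ be the first $j\ge1$ at which the label is $\bQ$, and let $T^{(i)}$ be the $i$-th such time.

\begin{proposition}\label{prop:tail}
Let $\bQ$ be recurrent. Then each $T^{(i)}$ is integrable for $m_{\bQ}\otimes\PP$. Under \ref{A3} and \eqref{TG}, we have $m_{\bQ}\otimes\PP\{T^{(i)}>n\}\preceq G(n)/n$ for each $i$.
\end{proposition}

\begin{proof}
The measure $\mm=\hat\mu^{(p)}\otimes\PP$ is invariant, and its restriction to the label $\bQ$ is invariant under the first return map. So it suffices to treat $i=1$. Integrability follows from Kac's lemma. Invariance also gives $\mm\{T=j\}=\mm(\bQ\cap\{T\ge j\})$, whence
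\[
j\,\mm(\bQ\cap\{T\ge2j\})\le\mm\{j<T<\infty\}.
\]
It remains to prove that $\mm\{j<T<\infty\}\preceq G(j)$.

\emph{Step 1: a recursion with small input.} Consider one point with initial law $\hat\mu$, and put $\eps=1/(4p)$. Let $\Psi_i$ be $2C_1$ times the sum of $(\phi-K)^+$ over the $i$-th block. Then $2\Phi_i\le K_1+\Psi_i$, where $K_1=2C_1(N+1)K$. By Proposition \ref{prop:LD} and $\mu'\le(N+1)\mu$, we can fix $K$ so that $\sum_{i<J}\Psi_i>\eps J/3$ has probability $\preceq G(J)$.

Collect the blocks into groups of $n$, with $n$ to be chosen. Write $\sum^{(j)}$ for the sum over $jn\le i<(j+1)n$, and put
\[
E_j=\Bigl\{\sum\nolimits^{(j)}A_i>-(\Gamma+1)n\Bigr\},\qquad\Xi_j=\Bigl(\sum\nolimits^{(j)}\xi_i-\Gamma n\Bigr)^+,
\]
\[
Y_j=(K_1+\Gamma+1)\,n\one_{E_j}+\sum\nolimits^{(j)}\Psi_i+\Xi_j .
\]
Iterating \eqref{eq:rec} and using $|A_i|\le\Phi_i$, we get
\begin{align*}
L_{(j+1)n}&\le\max\Bigl\{L_{jn}+\sum\nolimits^{(j)}A_i,\ 2\sum\nolimits^{(j)}\Phi_i\Bigr\}+\sum\nolimits^{(j)}\xi_i\\
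&\le\max\{L_{jn}-n,\ (K_1+\Gamma)n\}+Y_j .
\end{align*}
So the stationary sequence $W_j=(L_{jn}-(K_1+\Gamma)n)^+$ satisfies
\begin{equation}\label{eq:queue}
W_{j+1}\le(W_j-n)^++Y_j .
\end{equation}

By the ergodic theorem, the probability of $E_0$ tends to $0$ as $n\to\infty$. By Lemma \ref{lem:block}(iii), the same holds uniformly for the conditional probability of $E_j$, $j\geq1$, given $x$ and the first $(j-1)n$ blocks. Apply Azuma's inequality to even and odd $j$ separately. For large $n$ it shows that $(K_1+\Gamma+1)\sum_{j<J}\one_{E_j}>\eps J/3$ has probability exponentially small in $J$.

By Lemma \ref{lem:level}(i), $\EE[e^{\Xi_j/4}\mid\cF_{jn}]\le2$. For large $n$, the event $\sum_{j<J}\Xi_j>\eps nJ/3$ therefore also has exponentially small probability. Fix such an $n$. We conclude that
\begin{equation}\label{eq:input}
\hat\mu\otimes\PP\Bigl\{\sum_{j<J}Y_j>\eps nJ\Bigr\}\preceq G(J).
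\end{equation}

\emph{Step 2: most levels are bounded.} By \eqref{eq:queue}, $W_J\le(W_0-nJ)^++\sum_{j<J}Y_j$. Since $W_J$ and $W_0$ have the same law, \eqref{eq:input} gives
\[
\hat\mu\{W_0>nJ/2\}\le\hat\mu\{W_0>nJ\}+CG(cJ).
\]
Summing this over $J,2J,4J,\dots$ and using \eqref{eq:rate}, we find $\hat\mu\{W_0>J\}\preceq G(J)$. Inequality \eqref{eq:queue} also yields
\[
n\,\#\{j<J:W_j\ge n\}\le W_0+\sum_{j<J}Y_j .
\]
Hence, outside an event of probability $\preceq G(J)$, at most $2\eps J$ indices $j<J$ have $W_j\ge n$. Now apply this to each of the $p$ coordinates. Outside a set of $\mm$-measure $\preceq G(J)$, there are at least $J/2$ times before $nJ$ at which all $p$ levels are at most $(K_1+\Gamma+1)n$.

\emph{Step 3: reaching $\bQ$.} Among the finitely many tuples obeying this bound on the levels, let $\mathcal S$ consist of those from which $\bQ$ is reached with positive probability. By the weak Markov property, there are $b$ and $\delta>0$ such that, at every visit to $\mathcal S$, the conditional probability of reaching $\bQ$ within $b$ steps is at least $\delta$. So the number of visits to $\mathcal S$ before time $T$ has an exponential tail. Almost surely on $\{nJ<T<\infty\}$, the times found in Step 2 are such visits. Therefore $\mm\{nJ<T<\infty\}\preceq G(J)$.
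\end{proof}

\subsection{Loss of memory}
For almost every $a$, the map $f_a$ is a local diffeomorphism at $\mu$-almost every point, so $(f_a)_*\mu\ll m$. Stationarity then gives $(f_a)_*\mu\ll\mu$ for almost every $a$. In the same way, $(F_\omega)_*\mu'\ll\mu'$ almost surely.

\begin{proposition}\label{prop:merge}
Under \ref{A4}, for almost every $\omega$, any two probability measures that are absolutely continuous with respect to $\mu$ merge under $f^n_\omega$.
\end{proposition}

\begin{proof}
Take $\cA_0=\emptyset$, so that $\mu'=\mu$ by aperiodicity.

\emph{Step 1: one cube.} We use the coupling argument of \cite{Young}, in the form given in \cite{KKM}. Let $Q$ be recurrent, so that $(Q,Q)$ is recurrent too. Fix $\omega$ such that almost every point of $Q\times Q$ returns to this label infinitely often. Start with $u\otimes u'$, where $u,u'\in\mathcal K_1(Q)$ are probability densities.

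On each branch of the first return, the transported density $v$ lies in $\mathcal K_{1/2}$ by \eqref{eq:cone}. Then $v-\frac12\inf v$ lies in $\mathcal K_1$, and the constant $\frac12\inf v$ carries at least the fraction $1/(2e)$ of the mass. Remove this constant, and repeat the procedure at each later return. A removed part has two equal marginals from then on. For all $i$ and $j$, it follows that
\[
\|(f^{jN}_\omega)_*(um-u'm)\|\le2\bigl(1-\tfrac1{2e}\bigr)^i+2e^2\,m_{Q\times Q}\{T^{(i)}(\cdot,\omega)>j\}.
\]
So $um$ and $u'm$ merge. The differences $u-u'$ span a dense subspace of the functions of mean zero in $L^1(Q)$. Hence all absolutely continuous probability measures on $Q$ merge.

\emph{Step 2: classes of cubes.} Call two recurrent cubes $Q,Q'$ equivalent if $m_Q$ and $m_{Q'}$ merge almost surely. By Step 1, cubes that intersect are equivalent. The unions $O_i$ of the classes are therefore disjoint open sets of positive $\mu$-measure, and together they have full measure. Almost surely, all absolutely continuous probability measures on a given $O_i$ merge.

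Suppose that, for a typical $a$, the measure $(f_a)_*m_{O_i}$ charges two recurrent cubes $Q$ and $Q'$. The normalised volumes on $O_i\cap f_a^{-1}Q$ and $O_i\cap f_a^{-1}Q'$ merge for almost every $\omega$ beginning with $a$. Their images under $f_a$ are absolutely continuous measures on $Q$ and $Q'$, so these cubes are equivalent. Thus, for almost every $a$, the map $f_a$ sends almost all of $O_i$ into a single set $O_{\pi_a(i)}$.

\emph{Step 3: connectedness.} Fix $i$ and any $a_0\in\cA$. By continuity, $f_{a_0}(O_i)\subset\supp\mu$. This image has nonempty interior, so it meets some $O_j$. By continuity again, $f_a$ sends a fixed open subset of $O_i$ into $O_j$ for all $a$ near $a_0$. Hence $\pi_a(i)=j$ for almost every $a$ near $a_0$.

Since $\cA=\supp\nu$ is connected, $\pi_a(i)$ is almost surely equal to a constant $\pi(i)$. Stationarity gives $\mu(O_{\pi(i)})\ge\mu(O_i)$, so $\pi$ has a periodic point $j$. Then $O_j$ is invariant for a power of $\cP$, and it has full measure by aperiodicity. There is therefore only one class.
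\end{proof}

\begin{corollary}\label{cor:merge}
Assume \ref{A4}, and let $\cA_0$ be arbitrary. For almost every $\omega$, any two probability measures on $\hat M$ whose projections are absolutely continuous with respect to $\mu'$ merge in $\hat M$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:merge}, for large $j$ the two orbits can be coupled so that their positions $x_j$ agree with probability close to one. The law of the common position is absolutely continuous with respect to $\mu'$. By Lemma \ref{lem:coal}, the labels then eventually agree as well.
\end{proof}

\section{Existence of horseshoes}\label{sec:horse}

In this section we prove Theorems \ref{thm:horse} and \ref{thm:freq}. We take $\cA_0=\emptyset$, so that all blocks have length $N$. The sets $\Delta$ are the recurrent cubes. Under \ref{A4} we have $\mu'=\mu$, and by construction $\hat\mu^{(p)}$ projects to $\mu^{(p)}$.

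\subsection{Horseshoe construction}

\begin{proposition}\label{prop:horse}
Let $\bQ=(Q^1,\dots,Q^p)$ be recurrent. Assume either that all $Q^l$ are equal or that \ref{A4} holds. Then any disjoint balls $B_l\subset Q^l$ form a random horseshoe. Under \ref{A3} and \eqref{TG}, it has a horseshoe time with tail $\preceq G(n)/n$.
\end{proposition}

\begin{proof}
Fix $j_1\ge1$ with $4^{-j_1}\ell(Q^l)/\ell(Q^{l'})\le1/2$ for all $l,l'$. Let $\sigma(\omega)$ be the least $j\ge j_1$ such that each $B_l$ contains a $j$-cylinder from $Q^l$ to $Q^l$. Let $\sigma'(\omega)$ be the least $j\ge0$ such that, for all $l,l'$, there is a $j$-cylinder from $Q^l$ to $Q^{l'}$. Then
\begin{equation}\label{eq:ntime}
\mathsf n=N\bigl(\sigma+\sigma'\circ\theta^{N\sigma}\bigr)
\end{equation}
is a stopping time. By \eqref{eq:cyl}, composing the two kinds of branches gives the inverse branches required of a horseshoe. The shifted noise $\theta^{N\sigma}\omega$ has law $\PP$, so it remains to bound $\sigma$ and $\sigma'$.

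Let $r$ be the smallest radius of the balls, and choose $J\ge j_1$ with $C_04^{-J}\le r/2$. If each $y^l$ is within $r/2$ of the centre of $B_l$, then \eqref{eq:cyl} gives
\begin{equation}\label{eq:sigma}
\sigma(\omega)\le T^{(J)}(\mathbf y,\omega).
\end{equation}
Such $\mathbf y$ form a set of positive volume. So Proposition \ref{prop:tail} gives the integrability and the tail bound for $\sigma$.

If all $Q^l$ are equal, then $\sigma'=0$. Otherwise, consider the tuples $\bQ'=(Q^l)_{l,l'}$ and $\bQ''=(Q^{l'})_{l,l'}$ of length $p^2$. Both are recurrent, and $\sigma'\le T_{\bQ''}(\mathbf y,\cdot)$ for every $\mathbf y\in\bQ'$. Orbits from $\bQ'$ visit $\bQ'$ infinitely often. By Corollary \ref{cor:merge}, applied in each coordinate, so do orbits from $\bQ''$. Hence, with positive probability, an orbit from $\bQ''$ is at $\bQ'$ at some time before its first return. The weak Markov property gives
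\[
m_{\bQ'}\otimes\PP\{T_{\bQ''}>n\}\le C\,m_{\bQ''}\otimes\PP\{T_{\bQ''}>n\},
\]
and Proposition \ref{prop:tail} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horse}]
If $\Delta$ is recurrent, then so is $(\Delta,\dots,\Delta)$. Thus (i) follows from Proposition \ref{prop:horse}, which also provides the tail bounds. We turn to (ii).

Assume (a). By continuity, there is an open set of noise realisations for which $f^n_\omega$ maps fixed open subsets of $\Delta$ into the sets $U_l$. Since $\mu^{(p)}$ is stationary and $\mu^{(p)}\ge c\,m_\Delta^{\otimes p}$, we get (b).

Assume (b). Then some recurrent tuple $\bQ$ has $Q^l\cap U_l\ne\emptyset$ for all $l$. Choosing disjoint open sets $V_l\subset Q^l\cap U_l$ gives (c), by Proposition \ref{prop:horse}. By Corollary \ref{cor:merge}, orbits from $(\Delta,\dots,\Delta)$ visit $\bQ$. At such a time the image of $\Delta$ contains every $Q^l$, which gives (a).

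Finally, assume (c). The recurrent cubes are dense in $\supp\mu$, so we may take $B_1$ inside one of them. Then (a) holds for that cube, and (b) follows as above.
\end{proof}

\subsection{The mean return time}
We need the following standard consequence of Kingman's theorem.

\begin{lemma}\label{lem:shadow}
For $\PP_\mu$-almost every $(x,\omega)$, all $\eps,\delta>0$ and all large $n$, the following holds. If $t\le n$ and $d(f^i_\omega y,f^i_\omega x)\le e^{-\delta n}$ for all $i<t$, then
\[
\|df^t_\omega(y)\|\le e^{\lambda^+t+\eps n},\qquad\|df^t_\omega(y)^{-1}\|\le e^{-\lambda t+\eps n}.
\]
\end{lemma}

\begin{proof}
Cut $[0,t)$ into stretches of a fixed length $s$. We have $\max_{i\le n}S_s\phi\circ\Theta^i=o(n)$. So, by Lemma \ref{lem:local}, on each complete stretch the values of $\log\|(df^s)^{\pm1}\|$ along the two orbits differ by at most $1$. The incomplete stretch contributes $o(n)$. As $s\to\infty$, the Birkhoff limits of $s^{-1}\log\|(df^s)^{\pm1}\|$ under $\Theta^s$ converge in $L^1$ to $\lambda^+$ and $-\lambda$, respectively. They converge almost surely along a subsequence, so a suitable large $s=s(x,\omega,\eps)$ gives the claim.
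\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
It suffices to consider a typical point $\mathbf x=(x^1,\dots,x^p)$ of a tuple $\bQ$ as in Proposition \ref{prop:horse}. Its coordinates are distinct, so small balls about them form a horseshoe.

\emph{Lower bound.} Let $n=\lfloor\log(1/r)/(\lambda^++2\eps)\rfloor$. For almost every $\omega$ and small $r$, Lemma \ref{lem:shadow} and induction on $t\le n$ show that $f^t_\omega(B_1)$ lies within distance $re^{\lambda^+t+\eps n}\le e^{-\eps n}$ of $f^t_\omega x^1$. This image cannot contain both $x^1$ and $x^2$. So every horseshoe time exceeds $n$ on an event that does not depend on its choice and whose probability tends to one as $r\to0$. Now let $\eps\to0$.

\emph{Upper bound.} Let $\sigma_r$ be the time $\sigma$ for the balls of radius $r$. By \eqref{eq:ntime}, $\mathsf N(r)\le N\EE\sigma_r+O(1)$.

Consider the $j$-cylinder containing $x^l$. By \eqref{eq:cyl}, its image after $i\le j$ blocks has diameter at most $C_04^{-(j-i)}$. Any two points of that image are joined in it by a path of length at most $C_0^2$. For $i\le(1-\eps)j$ and large $j$, Lemma \ref{lem:local} shows that distances in this image grow by at most $e^{o(j)}$ during the next block. So Lemma \ref{lem:shadow} applies to all points of the cylinder, with $n=jN$ and $t=N\lfloor(1-\eps)j\rfloor$. The cylinder therefore has diameter at most $C_0^2e^{-\lambda t+\eps n}$. As $\eps$ is arbitrary, its diameter is at most $e^{-\lambda jN+o(j)}$.

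By Birkhoff's theorem for the first return map to $\bQ$, the quotients $T^{(i)}/i$ converge almost surely and in $L^1$ to a function $\bar T\ge1$. In particular $T^{(i+1)}/T^{(i)}\to1$. Together with the diameter estimate, this gives
\begin{equation}\label{eq:as}
\limsup_{r\to0}\frac{N\sigma_r}{\log(1/r)}\le\frac1\lambda\qquad\text{almost surely.}
\end{equation}

The positions at successive returns form a stationary Markov chain. Hopf's ergodic theorem for its operator \cite{Krengel} shows that $\EE T^{(i)}(\mathbf x,\cdot)/i$ converges for almost every $\mathbf x$. By the $L^1$ convergence, the limit is $\EE\bar T(\mathbf x,\cdot)$. Scheff\'e's lemma then shows that the variables $T^{(i)}(\mathbf x,\cdot)/i$ are uniformly integrable. By \eqref{eq:sigma}, with $J=O(\log(1/r))$, so are the variables $\sigma_r/\log(1/r)$. We may therefore take expectations in \eqref{eq:as}.
\end{proof}

\section{Young towers with optimal annealed tails}\label{sec:tower}

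It remains to prove Theorem \ref{thm:tower} and Corollary \ref{cor:tower}.

\begin{proof}[Proof of Theorem \ref{thm:tower}(i)]
Let $\Delta$ be a recurrent cube, let $T$ be the first return time to this label, and put $R=t_T$. For almost every $\omega$, the cylinders of first return partition $\Delta$ mod $0$, and $f^R_\omega$ maps each of them diffeomorphically onto $\Delta$. Expansion follows from \eqref{eq:cyl}. Bounded distortion follows from \eqref{eq:cone}, applied to a constant density. The tower is adapted by construction. Since $R\le(N+1)T$, Proposition \ref{prop:tail} bounds its tail. With $\cA_0=\emptyset$, the bases cover $\mu$-almost every point.

Now assume \ref{A4}, and choose $\cA_0$ with $0<\nu(\cA_0)<1$. We claim that the resulting tower is mixing. By convexity, it suffices to compare two measures carried by single levels $l$ and $l'$. They come from absolutely continuous measures on $\Delta$, started at times $-l$ and $-l'$. Each starting time gives its own division of the noise into blocks.

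Almost surely there is a window of $2(N+1)^2$ consecutive positive times in which $\omega_t\in\cA_0$ exactly when $N$ does not divide $t$. In this window, the residue mod $N$ of the block boundary increases by one at each block until it is $0$, and then stays $0$. So the two divisions have a common boundary, and they coincide from then on.

Apply Corollary \ref{cor:merge} from that boundary. The two orbits can be coupled so that, with probability as close to one as we wish, they agree in $\hat M$ from some time on. At their next visit to the label $\Delta$, they are at the same point of the base of the tower, and they stay together afterwards. Hence the two measures merge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}(ii)]
By \eqref{eq:smooth}, the condition on the determinant is \eqref{TG}. So sufficiency follows from (i).

Conversely, consider any tower with tail $\preceq G(n)/n$, adapted or not, and put $\mm=m_\Delta\otimes\PP$. By \eqref{eq:rate},
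\[
\mathcal T(l):=\sum_{i\ge l}\mm\{R>i\}\preceq G(l).
\]
We count time $0$ as a return. By expansion and bounded distortion, all compositions of return branches have uniformly bounded distortion. So, for almost every $\omega$ and every $j$, the part of $m_\Delta$ that returns at time $j$ has image at most $Cm_\Delta$ under $f^j_\omega$. Decompose according to the last return up to time $n$, and use the invariance of $\PP$. For every measurable $u\ge0$ and all $n,l\ge0$, we get
\begin{equation}\label{eq:last}
\int_{\{\text{no return in }(n-l,n]\}}u\circ\Theta^n\,d\mm\le C\sum_{i\ge l}\int_{\{R>i\}}u\circ\Theta^i\,d\mm .
\end{equation}
The set $\Delta^+=\Delta\cap\{d\mu/dm>0\}$ has positive volume. Birkhoff's theorem and Fatou's lemma on $\Delta^+\times\Omega$ give
\begin{equation}\label{eq:fatou}
\int u\,d\PP_\mu\le C\sup_j\int u\circ\Theta^j\,d\mm .
\end{equation}

By \eqref{eq:last} with $u=1$, a given window of length $l$ contains no return with probability at most $C\mathcal T(l)$. Choose $l$ so that this is below $m_\Delta(\Delta^+)/2$. By the reverse Fatou lemma, returns have positive upper frequency on a subset of $\Delta^+\times\Omega$ of positive measure. On that subset, expansion gives $\liminf\frac1n\log\|(df^n_\omega)^{-1}\|<0$. In particular $\limsup\frac1n\log|\det df^n_\omega|>0$ there. Since $\log|\det df_a|$ is bounded above, Birkhoff's theorem shows that it is integrable. Kingman's theorem now gives $\lambda>0$.

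Between two returns the determinant has modulus at least one. By \eqref{eq:smooth}, there is $C_2$ such that the sum of $\phi$ between two returns at distance $t$ is at most $C_2t$. So $S_n\phi\circ\Theta^j>3C_2n$ implies that there is no return in $(j-n,j]$, or none in $(j+n,j+2n]$. Inequalities \eqref{eq:last} and \eqref{eq:fatou} give
\[
\PP_\mu\{S_n\phi>3C_2n\}\le C\mathcal T(n)\preceq G(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
(i) By \eqref{eq:smooth}, the stated bound is equivalent to $\int e^{sS_n\phi}d\PP_\mu\le C^n$ for some $s,C>0$. By Markov's inequality, this implies \eqref{TG} with $G(t)=e^{-t}$. Conversely, that condition gives
\[
\PP_\mu\{S_n\phi>C_*t\}\le\PP_\mu\{S_t\phi>C_*t\}\le Ce^{-ct}
\]
for all integers $t\ge n$. This yields the moment bound for small $s$. Now apply Theorem \ref{thm:tower}(ii).

(ii) Sufficiency follows from Lemma \ref{lem:poly} and Theorem \ref{thm:tower}(i). For necessity, apply \eqref{eq:fatou} and \eqref{eq:last} with $l=0$ and $u=\one_{\{\phi>t\}}$. Since $S_R\phi\le C_2R$, we obtain
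\[
\mu\otimes\nu\{\phi>t\}\le C\int S_Ru\,d\mm\le\frac Ct\int_{\{R>t/C_2\}}R\,d\mm=O(t^{-q}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADL} J.~F. Alves, C.~L. Dias and S.~Luzzatto, Geometry of expanding absolutely continuous invariant measures and the liftability problem, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013).
\bibitem{ADV} J.~F. Alves, C.~L. Dias and H.~Vilarinho, On the liftability of expanding stationary measures, arXiv:1904.13343.
\bibitem{AV} J.~F. Alves and H.~Vilarinho, Strong stochastic stability for non-uniformly expanding maps, \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{BBM} V.~Baladi, M.~Benedicks and V.~Maume-Deschamps, Almost sure rates of mixing for i.i.d.\ unimodal maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 35 (2002).
\bibitem{CT} M.~M. Castro and G.~Tenaglia, Random Young towers and quenched decay of correlations for predominantly expanding multimodal circle maps, arXiv:2303.16345.
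\bibitem{Chernov} N.~Chernov, Decay of correlations and dispersing billiards, \emph{J. Stat. Phys.} 94 (1999).
\bibitem{Eslami} P.~Eslami, Inducing schemes for multi-dimensional piecewise expanding maps, arXiv:2002.06679.
\bibitem{Gouezel} S.~Gou\"ezel, Decay of correlations for nonuniformly expanding systems, \emph{Bull. Soc. Math. France} 134 (2006).
\bibitem{Keller} G.~Keller, Lifting measures to Markov extensions, \emph{Monatsh. Math.} 108 (1989).
\bibitem{Kifer} Y.~Kifer, \emph{Ergodic Theory of Random Transformations}, Birkh\"auser, 1986.
\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne, Explicit coupling argument for non-uniformly hyperbolic transformations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019).
\bibitem{Krengel} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.
\bibitem{LTT1} J.~S.~W. Lamb, G.~Tenaglia and D.~Turaev, Horseshoes for a class of nonuniformly expanding random dynamical systems on the circle, arXiv preprint, 2023.
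\bibitem{LTT} J.~S.~W. Lamb, G.~Tenaglia and D.~Turaev, Nonuniform expansion and diffusive noise imply random horseshoes and random Young towers, arXiv:2501.11656.
\bibitem{Loynes} R.~M. Loynes, The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} 58 (1962).
\bibitem{Nagaev} S.~V. Nagaev, Large deviations of sums of independent random variables, \emph{Ann. Probab.} 7 (1979).
\bibitem{Pinheiro} V.~Pinheiro, Expanding measures, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).
\bibitem{Tenaglia} G.~Tenaglia, Abundance of typical horseshoes for the random standard map, arXiv:2609.12908.
\bibitem{Young} L.-S. Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999).
\end{thebibliography}
\end{document}
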